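# A short proof of the Ramsey bounds for bipartite graphs of small bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mota, Sárközy, Schacht and Taraz proved asymptotically sharp bounds on the two- and three-colour Ramsey numbers of bipartite graphs with bounded degree and small bandwidth. We give a short proof of both bounds that imports only the regularity lemma and the minimax theorem. It uses neither the Blow-up Lemma nor any earlier Ramsey theorem for paths, trees or matchings.

## 1. Introduction

Let $r_q(H)$ be the least $N$ such that every $q$-colouring of the edges of $K_N$ contains a monochromatic copy of $H$. A graph has *bandwidth* at most $w$ if its vertices can be numbered $1,\dots,n$ so that $|i-j|\le w$ for every edge $ij$.

**Theorem 1** (Mota, Sárközy, Schacht and Taraz [14]). *For all $\gamma>0$ and $\Delta\in\mathbb N$ there are $\beta>0$ and $n_0$ such that the following holds. Let $H$ be a bipartite graph on $n\ge n_0$ vertices, with classes of sizes $t_1\le t_2$, maximum degree at most $\Delta$ and bandwidth at most $\beta n$. Then*

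(a) $r_3(H)\le(1+\gamma)\,4t_2$;

(b) $r_2(H)\le(1+\gamma)\max\{2t_1+t_2,\,2t_2\}$.

In [14], part (a) is stated for *balanced* graphs. These satisfy $t_2-t_1\le\beta t_2$, so $4t_2\le2(1+\beta)n$. After decreasing $\gamma$ and $\beta$, part (a) therefore gives the bound $r_3(H)\le(2+\gamma)n$ stated there.

### Previous proofs

Besides the regularity lemma, the proof of (a) in [14] imports the three-colour connected matching theorem of Figaj and Łuczak [5] and an embedding lemma derived from the Blow-up Lemma [8]. It also develops a method for rearranging intervals of $H$ to make $H$ locally balanced. Part (b) is only sketched, and rests on a structure theorem of Haxell, Łuczak and Tingley [6]. The later papers [13, 15] use the same embedding method.

Some ingredients now have alternatives. Letzter [11] simplified the three-colour problem for paths by reducing it to connected matchings in complete graphs, using the Gallai–Edmonds decomposition. Lee [10] proved an almost-spanning blow-up lemma for degenerate graphs of small bandwidth. I know of no earlier proof of Theorem 1 that does without both a blow-up lemma and an imported Ramsey theorem.

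### What is new

The proof is new. The statement is not, and the constants still come from the regularity lemma.

* The Figaj–Łuczak theorem is replaced by a short covering argument (Section 3). It adds up the fractional vertex covers of four monochromatic components, and needs no structure theory of matchings.
* The Haxell–Łuczak–Tingley theorem is replaced by a second application of the same duality lemma (Section 4). Thus (b) is proved in full.
* The Blow-up Lemma is replaced by a greedy algorithm in which each candidate set is created only shortly before it is needed (Section 5). Super-regular pairs, compatible partitions and the rearrangement of intervals all disappear.

A reader interested only in (a) can skip Section 4.

### Ideas taken from elsewhere

The framework is Łuczak's connected matching method [12]. Skew fractional matchings appear, for example, in [3]. The passage to a complete graph in Proposition 4 follows Letzter's idea of merging components and sorting vertices into types [11]. Keevash and Michaeli [7] sort vertices by fractional cover weights, as we do. The three possible component structures in Lemma 3 are known (see [4]), and we rederive them. Assigning pieces of $H$ at random is a standard device (compare [1]). Lemma 7 modifies the greedy algorithm of Chvátal, Rödl, Szemerédi and Trotter [2].

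### The two imported results

**Minimax theorem** (von Neumann). For every real matrix $Q$ we have $\min_\mu\max_p\mu^{\mathsf T}Qp=\max_p\min_\mu\mu^{\mathsf T}Qp$, where $\mu$ and $p$ range over probability vectors.

**Regularity lemma** (Szemerédi; see [9]). For every $\rho>0$ there is $K$ with the following property. For every colouring of the edges of $K_N$ with at most three colours, where $N\ge K$, there are disjoint vertex sets $V_1,\dots,V_\ell$ of a common size $m$, with $1/\rho\le\ell\le K$ and $\ell m\ge(1-\rho)N$, such that all but at most $\rho\ell^2$ pairs $\{V_i,V_j\}$ are *regular*. Here regular means that passing to subsets of $V_i$ and $V_j$ of size at least $\rho m$ changes the density of each colour by at most $\rho$.

## 2. Fractional matchings

An *arc* of a graph is an ordered pair $(x,y)$ of adjacent vertices. A random arc $(x,y)$, with any distribution, is *linked* if any two possible values of $x$ are joined by a walk of even length. For reals $a,b>0$, an *$(a,b)$-matching* is a linked random arc such that
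$$a\Pr(x=v)+b\Pr(y=v)\le1\qquad\text{for every vertex }v.\tag{1}$$
In the application, $a$ and $b$ are roughly the sizes of the two classes of $H$, measured in clusters. Inequality (1) then says that no cluster is overloaded.

Write $|C|$ for the number of vertices of a graph $C$, and $\Gamma(I)$ for the set of vertices with a neighbour in $I$. For $a=b$, the next lemma is essentially the fractional Tutte–Berge formula.

**Lemma 2.** *Let $0<a\le b$, and let $C$ be a connected graph with no $(a,b)$-matching. Suppose that $a=b$ or that $C$ is not bipartite. Then $C$ has an independent set $I$, possibly empty, with*
$$|I|-\tfrac ba|\Gamma(I)|\ge|C|-a-b.$$

*Proof.* If $|C|=1$, take $I=V(C)$. Otherwise, no random arc satisfies (1). Indeed, if $C$ is not bipartite, every random arc is linked. If $C$ is bipartite and $a=b$, we can make a random arc linked by orienting it from the first class to the second, and this does not affect (1).

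Apply the minimax theorem to the matrix with entries $Q_{(x,y),v}=a\mathbf 1_{x=v}+b\mathbf 1_{y=v}$. It gives a probability vector $p$ on $V(C)$ with $ap(x)+bp(y)>1$ for every arc. Put $h=1-(a+b)p$. Then
$$h\le1,\qquad\sum_vh(v)=|C|-a-b,\qquad ah(x)+bh(y)<0\ \text{ for every arc }(x,y).$$
Choose $\theta\in(0,1)$ uniformly at random and let $I=\{v:h(v)>\theta\}$. Every $x\in\Gamma(I)$ has $h(x)<-\frac ba\theta$. Hence $I$ is independent, and
$$\mathbb E\Big[|I|-\tfrac ba|\Gamma(I)|\Big]\ge\sum_v\max\{h(v),0\}-\sum_v\max\{-h(v),0\}=|C|-a-b.\qquad\square$$

## 3. Three colours

A *cover* of a graph, possibly with loops, is a function $f$ from its vertices to $\{0,\frac12,1\}$ with $f(u)+f(v)\ge1$ for every edge $uv$. Its *weight* is $\sum_vf(v)$.

A *component* of an edge-coloured graph is a connected component of the spanning subgraph formed by one colour. Single vertices count, and components of different colours are regarded as different. So with three colours, every vertex lies in exactly three components.

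**Lemma 3.** *Take the complete graph on $V$ with a loop at every vertex, and colour its edges and loops with three colours. If every component $C$ has a cover $f_C$ of weight at most $a$, then $|V|\le4a$.*

*Proof.* Extend each $f_C$ by zero outside $C$, and suppose that $|V|>4a$. Comparing weights gives:

$(*)$ *No sum of four of the functions $f_C$, with repetitions allowed, is at least $1$ everywhere.*

**Step 1.** *Every vertex $u$ has $\sum_Cf_C(u)\ge1$.*

Otherwise we can name the components containing $u$ so that $f_{C_1}(u)\le\frac12$ and $f_{C_2}(u)=f_{C_3}(u)=0$. For every $v\in V$, the edge $uv$ belongs to one of them. So $2f_{C_1}(v)+f_{C_2}(v)+f_{C_3}(v)\ge1$, contradicting $(*)$.

Call three distinct components $C_1,C_2,C_3$ a *good triple* if every vertex at which $F=f_{C_1}+f_{C_2}+f_{C_3}$ is less than $1$ lies in at least two of them.

**Step 2.** *There is no good triple.*

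Suppose there is one, and let $U=\{v:F(v)<1\}$. This set is nonempty by $(*)$. By Step 1 and goodness, each $v\in U$ lies in exactly one component $D(v)$ outside the triple, and $F(v)+f_{D(v)}(v)\ge1$. By $(*)$, the map $D$ is not constant on $U$. Hence the pairs $u,v\in U$ with $D(u)\ne D(v)$ form a connected graph on $U$.

For such a pair, the edge $uv$ belongs to some $C_i$, which forces $f_{C_i}(u)=f_{C_i}(v)=\frac12$. At each vertex of $U$ at most one of $f_{C_1},f_{C_2},f_{C_3}$ is nonzero. So by connectedness, the index $i$ is the same for all these pairs. Then $F+f_{C_i}\ge1$ everywhere, contradicting $(*)$.

**Step 3.** *There is a good triple.*

Suppose first that some component $C_1$ spans $V$. As $|V|>2a$, there is a vertex $u$ with $f_{C_1}(u)=0$. Let $C_2,C_3$ be the other components containing $u$. If $v\notin C_2\cup C_3$, then the edge $uv$ belongs to $C_1$, so $f_{C_1}(v)=1$. Thus the triple is good.

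Now suppose that no component spans $V$. Let $C_1$ be a largest component, and let $C_2$ be the component of some edge leaving $C_1$. Say they have colours 1 and 2. Put
$$W=C_1\cap C_2,\qquad X=C_1\setminus C_2,\qquad Y=C_2\setminus C_1,\qquad Z=V\setminus(C_1\cup C_2).$$
The sets $W,X,Y$ are nonempty by the choice of $C_1$ and $C_2$. All $X$–$Y$ edges and all $W$–$Z$ edges have colour 3. If $Z$ is empty, let $C_3$ be the component of colour 3 containing $X\cup Y$. Then every vertex lies in at least two of $C_1,C_2,C_3$, so the triple is good.

If $Z$ is nonempty, then $X\cup Y$ and $W\cup Z$ are the two components of colour 3. This forces the $W$–$X$ and $Y$–$Z$ edges to have colour 1, and the $W$–$Y$ and $X$–$Z$ edges to have colour 2. So the union of any two of the four parts is a component, which contains all edges between those two parts.

Rename the parts $P_0,P_1,P_2,P_3$, with $P_0$ largest. For $j=1,2,3$, let $D_j$ be the component on $P_0\cup P_j$. It contains $|P_j|$ disjoint edges, so $|P_j|\le a$. Since this holds for all three $j$, we get $|P_0|>a$ and $|D_j|>2a$. Therefore $f_{D_j}$ vanishes at some vertex of $D_j$, and so equals $1$ on the whole opposite part. That part cannot be $P_0$, so $f_{D_j}=1$ on $P_j$. As $P_0$ lies in all of $D_1,D_2,D_3$, this triple is good.

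Steps 2 and 3 contradict each other. $\square$

Call a graph *$d$-complete* if every vertex is non-adjacent to at most $d$ vertices, counting itself. In particular, $d\ge1$.

**Proposition 4.** *Let $R$ be a $d$-complete graph on $k$ vertices, where $4a+27^3d<k\le5a$. In every 3-colouring of the edges of $R$, some colour has an $(a,a)$-matching.*

*Proof.* Suppose not. In each component $C$, take the set $I$ from Lemma 2. Give the value $0$ to $I$, the value $1$ to $\Gamma(I)$, and the value $\frac12$ to the rest of $C$. This is a cover of $C$ of weight $\frac12(|C|-|I|+|\Gamma(I)|)\le a$. Together, the covers of the components of colour $i$ define a function $f_i$ on $V(R)$.

Partition the components of colour $i$ into as few *groups* as possible, each of total weight at most $a$. Any two groups together weigh more than $a$, and all groups together weigh at most $k\le5a$. So there are at most nine groups.

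The *type* of a vertex $v$ records, for each colour $i$, its group and the value $f_i(v)$. There are at most $27^3$ types. Discard the vertices of every type that occurs at most $d$ times. The remaining set $V$ has more than $4a$ vertices.

We colour the complete graph with loops on $V$. Given a pair $u,v\in V$, possibly equal, choose a neighbour $v'$ of $u$ in $R$ with the same type as $v$, and give $uv$ the colour of $uv'$. If this colour is $i$, then $u$ and $v$ lie in the same group of colour $i$, and $f_i(u)+f_i(v)\ge1$. So every new component of colour $i$ lies within one group, and $f_i$ restricts to a cover of it of weight at most $a$. This contradicts Lemma 3. $\square$

## 4. Two colours

**Proposition 5.** *Let $R$ be a $d$-complete graph on $k\ge2a+b+6d$ vertices, where $d<a\le b\le2a$. In every red–blue colouring of the edges of $R$, some colour has an $(a,b)$-matching.*

*Proof.* Any two vertices have a common neighbour in any set of more than $2d$ vertices. So if $X,Y$ are disjoint sets of more than $2d$ vertices each, then the bipartite graph $R[X,Y]$ is connected, and $R[X]$ is connected and contains a triangle.

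Suppose that neither colour has an $(a,b)$-matching. We use two observations.

(i) *If $X,Y$ are disjoint, $|X|\ge a+d$ and $|Y|\ge b+d$, then $R[X,Y]$ has edges of both colours.*

Indeed, $R[X,Y]$ is connected and has at least $\max\{a|Y|,b|X|\}$ edges. So a uniformly random edge, oriented from $X$ to $Y$, is an $(a,b)$-matching of $R[X,Y]$.

(ii) *If $X\subseteq Z$, $|X|\ge a+d$, and all edges of $R[Z]$ meeting $X$ have the same colour, then $|Z|<a+b+3d$.*

Otherwise, shrink $X$ to $\lceil a+d\rceil\le a+2d$ vertices and apply (i) with $Y=Z\setminus X$.

Let $C$ be a largest component, say red. Then $|C|\ge(k-d)/2>2d$. If more than $2d$ vertices lay outside $C$, the edges leaving $C$ would form a connected spanning blue graph, contrary to the choice of $C$. So
$$|C|\ge k-2d\ge2a+b+4d.$$

Suppose that $C$ is bipartite, with classes $X,Y$ where $|X|\le|Y|$. Then $|Y|\ge b+2d$, and all edges inside $X$ or inside $Y$ are blue. By (ii), $|Y|<a+b+3d$, so $|X|>a+d$. By (i), some $X$–$Y$ edge is blue. Hence the blue graph on $X\cup Y$ is connected and contains a triangle. Swapping the colours if necessary, we may therefore assume that $C$ is not bipartite.

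Lemma 2, applied to the red graph $C$, now gives a set $I$ containing no red edge, with
$$|I|-\tfrac ba|\Gamma(I)|\ge a+4d.$$
By (ii), $|I|<a+b+3d$, and so $|\Gamma(I)|<a$. Thus $Z=V(C)\setminus\Gamma(I)$ contains $I$ and has more than $a+b+4d$ vertices. All edges of $R[Z]$ meeting $I$ are blue. This contradicts (ii). $\square$

## 5. Embedding

We first map $H$ to the reduced graph, and then to the host graph.

**Lemma 6.** *Given $K\in\mathbb N$ and $\xi\in(0,1)$, the following holds for all sufficiently small $\beta>0$. Let $(x,y)$ be a linked random arc of a graph $T$ on at most $K$ vertices. Let $H$ be a bipartite graph with classes $A,B$, with $n\ge1/\beta$ vertices and bandwidth at most $\beta n$. Then there is a homomorphism $\varphi:H\to T$ such that, for every $v$,*
$$|\varphi^{-1}(v)|\le|A|\Pr(x=v)+|B|\Pr(y=v)+\xi n.$$

*Proof.* Cut the bandwidth order into *blocks* of $\lfloor\beta n\rfloor$ consecutive vertices. Group these into *segments* of $L=\lceil4K/\xi\rceil$ consecutive blocks. The last block and the last segment may be shorter.

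We will label each block with an arc, and map its $A$-vertices to the first coordinate and its $B$-vertices to the second. Every edge of $H$ lies within one block or two consecutive blocks. So the map is a homomorphism provided that consecutive labels agree in at least one coordinate.

First, draw an independent copy of $(x,y)$ for each segment, and use it to label all blocks of that segment. The number of vertices mapped to $v$ has mean $|A|\Pr(x=v)+|B|\Pr(y=v)$. Its variance is at most the sum of the squares of the segment sizes, which is at most $L\beta n^2$. By Chebyshev's inequality, it exceeds its mean by more than $\xi n/2$ with probability at most $4L\beta/\xi^2<1/K$. Fix an outcome in which this happens for no $v$.

Next, consider consecutive segments with labels $(u,v)$ and $(u',v')$. Take a shortest even walk $u=z_0,z_1,\dots,z_{2r}=u'$ in $T$. It visits each vertex at most once with each parity, so $2r<2K$. Relabel the last $2r$ blocks of the earlier segment with
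$$(z_0,z_1),\ (z_2,z_1),\ (z_2,z_3),\ \dots,\ (z_{2r},z_{2r-1}).$$
Do this for all pairs of consecutive segments. The first block of each segment keeps its label, so all consecutive labels now agree in a coordinate. At most $2Kn/L\le\xi n/2$ vertices have changed their image. $\square$

**Lemma 7.** *Let $\varepsilon,\eta>0$ satisfy $(\Delta+1)\varepsilon<4^{-\Delta}\eta$. Let $G$ and $T$ be graphs, and let $V_v$, for $v\in V(T)$, be disjoint sets of $m$ vertices of $G$. Suppose that, for every edge $uv$ of $T$,*
$$e_G(X,Y)\ge\tfrac14|X||Y|\qquad\text{whenever }X\subseteq V_u,\ Y\subseteq V_v\text{ and }|X|,|Y|\ge\varepsilon m.\tag{2}$$
*Let $H$ have maximum degree at most $\Delta$ and bandwidth $w\le\varepsilon m$. If there is a homomorphism $\varphi:H\to T$ with $|\varphi^{-1}(v)|\le(1-\eta)m$ for all $v$, then $G$ contains a copy of $H$.*

*Proof.* Number the vertices of $H$ in bandwidth order. At step $i$ we embed vertex $i$ into $V_{\varphi(i)}$.

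Just before step $\max\{1,j-w\}$, create a *candidate set* $S_j$ consisting of all vertices of $V_{\varphi(j)}$ that are unused at that moment. It has at least $\eta m$ vertices, and no neighbour of $j$ has yet been embedded. Whenever we embed a neighbour $i<j$ of $j$, we intersect $S_j$ with the neighbourhood of the image of $i$. We will always keep at least a quarter of $S_j$ in doing so. Thus $|S_j|\ge4^{-\Delta}\eta m>(\Delta+1)\varepsilon m$ throughout.

Consider step $i$. At most $w\le\varepsilon m$ vertices of $S_i$ have been used since $S_i$ was created. For each neighbour $j>i$, the set $S_j$ already exists. By (2), fewer than $\varepsilon m$ vertices of $V_{\varphi(i)}$ are adjacent to less than a quarter of $S_j$. So $S_i$ contains an unused vertex that is adjacent to at least a quarter of $S_j$ for every neighbour $j>i$. Embed $i$ there. By the definition of $S_i$, this vertex is adjacent to the images of all earlier neighbours of $i$. $\square$

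## 6. Proof of Theorem 1

**Constants.** We may assume that $\gamma\le1$. Put $\eta=\gamma/10$, and choose $\varepsilon>0$ with $27^3\varepsilon<\eta$ and $(\Delta+1)\varepsilon<4^{-\Delta}\eta$. Take $K$ from the regularity lemma with $\rho=\varepsilon^2/16$. Choose $\beta\le\varepsilon/(2K)$ small enough for Lemma 6 with this $K$ and $\xi=\eta/(2K)$. Let $n$ be large.

In case (a), put $s=t_2$ and $M=4s$. In case (b), put $s=\max\{t_1,t_2/2\}$ and $M=2s+t_2=\max\{2t_1+t_2,2t_2\}$. In both cases,
$$t_1\le s\le t_2\le2s\qquad\text{and}\qquad n\le M\le4s.$$
Let $N=\lfloor(1+\gamma)M\rfloor$. Since $n$ is large, $M\le(1-4\eta)N$. Colour the edges of $K_N$ with three colours in case (a) and two in case (b). We must find a monochromatic copy of $H$.

**The reduced graph.** Apply the regularity lemma to obtain $\ell$ clusters of size $m$. Discard every cluster that lies in more than $\varepsilon\ell/4$ irregular pairs. At most $\varepsilon\ell/2$ clusters are discarded, so the number $k$ of remaining clusters satisfies $km\ge(1-\eta)N$. In particular, $m\ge n/(2K)$.

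Let $R$ be the graph of regular pairs on these $k$ clusters. It is $d$-complete for $d=\varepsilon k$, because $\varepsilon\ell/4+1\le\varepsilon\ell/2\le\varepsilon k$. Give each edge of $R$ a most frequent colour of its pair. As $\frac13-\rho\ge\frac14$, condition (2) holds for that pair in that colour.

**The matching.** Put $\lambda=(1-\eta)k/M$, $a=\lambda s$ and $b=\lambda t_2$. Then
$$a\le b\le2a,\qquad a\ge(1-\eta)k/4\ge k/5>d,\qquad k-\lambda M=\eta k>27^3d.$$
In case (a) we have $a=b$ and $\lambda M=4a$, so Proposition 4 applies. In case (b) we have $\lambda M=2a+b$, so Proposition 5 applies. Either way, some colour class $T$ of $R$ has an $(a,b)$-matching.

**The embedding.** Apply Lemma 6 with $|A|=t_1\le a/\lambda$ and $|B|=t_2=b/\lambda$. By (1), we obtain a homomorphism $\varphi:H\to T$ with
$$|\varphi^{-1}(v)|\le\frac1\lambda+\xi n\le\frac{1-4\eta}{(1-\eta)^2}\,m+\eta m\le(1-\eta)m$$
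for every $v$. The bandwidth of $H$ is at most $\beta n\le\varepsilon m$. So Lemma 7 gives a copy of $H$ in the colour of $T$. $\square$
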